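\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}

\def\RR{\mathbb{R}}
\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Borsuk's problem for simplices, by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frankl, Pach, Reiher, and R\"odl proved that for every $r\ge 2$ and every
large $d$, some finite set of diameter $1$ in $\RR^d$ contains a monochromatic
regular unit simplex with $r$ vertices under every coloring with fewer than
$(1+\eps(r))^{\sqrt d}$ colors. Their argument relies on the forbidden
intersection theorem of Frankl and R\"odl for $r$ sets. We give a short proof
from first principles. The classical rank argument produces two orthogonal
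$\pm1$ vectors, and an averaging over cosets passes from $r$ pairwise orthogonal
vectors to $2r$. The proof also shows that one can take $\eps(r)=1/(32r^4)$.
\end{abstract}

\section{Introduction}

The purpose of this note is to give a simple and self-contained proof of a
Ramsey type strengthening of the counterexample to Borsuk's conjecture.
\smallskip

Borsuk~\cite{Bor33} asked whether every set of diameter $1$ in $\RR^d$ splits
into $d+1$ parts of smaller diameter. Kahn and Kalai~\cite{KaK93} found finite
sets for which the number of parts has to be exponential in $\sqrt d$. Frankl,
Pach, Reiher, and R\"odl~\cite[Theorem~1]{FPRR} showed that a bound of this
form persists if the parts are only required to avoid regular simplices with
$r$ vertices and side length $1$. Here is their theorem, with explicit
constants added.

\medskip
\noindent{\bf Theorem 1.} {\em Let $r\ge2$ be an integer, and put
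$\eps=1/(32r^4)$ and $d_0=(32r^4\ln(4r))^2$. In every dimension $d\ge d_0$
there is a finite set $P\subset\RR^d$ of diameter $1$ such that each coloring
of $P$ with fewer than $(1+\eps)^{\sqrt d}$ colors has a color class
containing $r$ points at mutual distance~$1$.}
\medskip

The difficulty lies in a statement about the cube $Q_n=\{-1,1\}^n$. The
{\em density} of a set $A\subseteq Q_n$ is $|A|/2^n$. Let $f_r(n)$ be the
largest density of a subset of $Q_n$ that does not contain $r$ pairwise
orthogonal vectors.

\medskip
\noindent{\bf Theorem 2.} {\em If $r\ge 2$ and $n$ are powers of $2$, then
$f_r(n)\le 2r\,e^{-2n/r^4}$.}
\medskip

The exponential decay of $f_r(n)$ is a theorem of Frankl and
R\"odl~\cite{FrR87}, which covers all $n$ divisible by $4$. Powers of $2$ are
enough to obtain Theorem~1 in all dimensions, and for these the general case
reduces to the case $r=2$ through the inequality
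\[
f_{2r}(n)\le f_2(m)+2^m f_r(n/2)\qquad(n\text{ even},\ m\mid n).
\]
This inequality, whose proof takes two paragraphs, is our main contribution.
\smallskip

Section 2 reviews earlier work and says which ideas are borrowed. In
Section~3 we deduce Theorem~1 from Theorem~2, and in Section~4 we prove
Theorem~2. No result from the literature is used in these two sections. We
close with two remarks and a question.

\section{A short history}

\noindent{\bf I. Diameter graphs and hypergraphs.}
For a finite point set $P$, the {\em diameter hypergraph} $H_r(P)$
of~\cite{FPRR} has as its edges the $r$-subsets of $P$ in which all distances
equal the diameter of $P$. Its chromatic number $\chi(H_r(P))$ is the least
number of colors that leave no edge monochromatic. Kahn and Kalai constructed
sets $P\subset\RR^d$ with $\chi(H_2(P))\ge(1.2)^{\sqrt d}$ for large $d$. The
base was recently raised to $1.37+o(1)$ by Akhiiarov, Koshelev, Kupavskii, and
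Raigorodskii~\cite{AKKR}. For general $r$, the proof in~\cite{FPRR} applies the
Frankl--R\"odl theorem to the Kahn--Kalai construction. We use the same
construction, in the $\pm1$ form given by Nilli~\cite{Ni94}.
\medskip

\noindent{\bf II. Forbidden intersections.}
The case $r=2$ of Theorem~2 goes back to Frankl and Wilson~\cite{FrW81}; see
also Frankl~\cite{Fr86}. Lemma~\ref{lem:pairs} below is their argument, in the
language of multilinear polynomials~\cite{ABS91}. The theorem of Frankl and
R\"odl~\cite{FrR87} is considerably harder. It starts from a density increment
argument for pairs of families, and further work is needed to reach $r$ sets.
No explicit value of $\eps(r)$ is given in~\cite{FPRR}.
\smallskip

Keevash and Long~\cite{KeL17} derived the Frankl--R\"odl theorem for {\em two}
sets from the Frankl--Wilson theorem. Kupavskii, Sagdeev, and
Zakharov~\cite{KSZ} found a shorter and more efficient derivation. Both papers
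also exhibit $r$ equidistant points in every dense subset of the cube. However,
any two of these points differ in only two out of $r$ equal blocks of
coordinates. For $r\ge5$ they are therefore too close to be orthogonal, which
is what Theorem~1 requires.
\medskip

\noindent{\bf III. Products and doubling.}
The closest relative of our inequality is the product theorem of Frankl and
R\"odl~\cite{FrR90}; see~\cite[Section~2.2]{KSZ} for an exposition. From it we
take the plan of fixing a configuration in a small factor, paying for the
number of choices, and continuing in a large factor. Intersecting a set with
one of its translates is familiar from Szemer\'edi's cube lemma~\cite{Sz69},
and the pattern in which the vectors are doubled is Sylvester's construction
of Hadamard matrices~\cite{Sy67}. The point that appears to be new is to
replace the two factors by two subgroups, both spread over all the
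coordinates, and to choose the second subgroup {\em after} the translation, so
that it is orthogonal to the translating vector.

\section{Proof of Theorem 1}

Assume Theorem~2. Given $r\ge2$ and $d\ge4$, choose powers of two, $s$ and
$n$, with
\[
r\le s<2r\qquad\text{and}\qquad \tfrac12\sqrt d<n\le\sqrt d\,.
\]
For $x\in Q_n$, let
\[
p(x)=\frac1{\sqrt2\,n}\,(x_ix_j)_{1\le i,j\le n}\in\RR^{n^2}\subseteq\RR^d,
\]
and let $P=\{p(x)\mid x\in Q_n\}$. Since
$\ip{p(x)}{p(y)}=\ip xy^2/(2n^2)$, we have
\[
\|p(x)-p(y)\|^2=1-\frac{\ip xy^2}{n^2}\,.
\]
As $n$ is even, $Q_n$ contains orthogonal vectors. Hence $P$ has diameter $1$,
and orthogonal vectors are mapped to points at distance $1$.
\smallskip

Suppose that $P$ is colored with $k$ colors and that no edge of $H_r(P)$ is
monochromatic. Give each $x\in Q_n$ the color of $p(x)$. No color class in
$Q_n$ contains $s$ pairwise orthogonal vectors, so Theorem~2 yields
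\[
1\le k\,f_s(n)\le 2sk\,e^{-2n/s^4}<4rk\,e^{-\sqrt d/(16r^4)}.
\]
In other words,
\begin{equation}\label{eq:chi}
\chi(H_r(P))>\frac1{4r}\,e^{\sqrt d/(16r^4)}=\frac1{4r}\,e^{2\eps\sqrt d}.
\end{equation}
For $d\ge d_0$ we have $e^{\eps\sqrt d}\ge4r$, and the right-hand side is at
least $e^{\eps\sqrt d}\ge(1+\eps)^{\sqrt d}$. \hfill$\Box$

\section{Orthogonal vectors -- Proof of Theorem 2}

We regard $Q_n$ as a group under coordinatewise multiplication. Every element
is its own inverse, and $\ip xy$ is the sum of the coordinates of $xy$. In
particular, $\ip{zx}{zy}=\ip xy$ for all $x,y,z\in Q_n$. A vector is
{\em balanced} if its coordinates add up to $0$.

\begin{fact}\label{fact:cosets}
Split the $n$ coordinates into $m$ blocks of equal size, and let $H$ be the
subgroup of vectors that are constant on each block. If no coset of $H$
contains $r$ pairwise orthogonal members of a set $B\subseteq Q_n$, then the
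density of $B$ is at most $f_r(m)$.
\end{fact}

\noindent{\bf Proof.}
Identify $Q_m$ with $H$ in the natural way, and $H$ with a coset $zH$ by
$h\mapsto zh$. This multiplies all inner products by $n/m$, so $B$ occupies at
most an $f_r(m)$ fraction of each coset. \hfill$\Box$

\begin{lemma}\label{lem:double}
If $r\ge2$, $n$ is even, and $m$ divides $n$, then
\[
f_{2r}(n)\le f_2(m)+2^mf_r(n/2)\,.
\]
\end{lemma}

\noindent{\bf Proof.}
Let $A\subseteq Q_n$ be a set without $2r$ pairwise orthogonal vectors, and let
$H$ be as in Fact~\ref{fact:cosets}. For each balanced $u\in H$, put
\[
A_u=\{x\in A\mid ux\in A\}\,.
\]
There are at most $2^m$ such sets. Let $A_0$ consist of the elements of $A$
that belong to none of them. If $x,y\in A$ are orthogonal and lie in the same
coset of $H$, then $u=xy$ is a balanced element of $H$ and $x\in A_u$. Thus
$A_0$ has no such pair, and by Fact~\ref{fact:cosets} its density is at most
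$f_2(m)$. It remains to show that each $A_u$ has density at most $f_r(n/2)$.
\smallskip

Match the coordinates where $u$ is $1$ with those where $u$ is $-1$, and let
$K$ be the subgroup of vectors that are constant on each of the $n/2$ matched
pairs. Every element of $K$ is orthogonal to $u$. Suppose that
$a_1,\dots,a_r\in A_u$ are pairwise orthogonal and lie in the same coset of
$K$. Then $a_ia_j\in K$, so that
\[
\ip{ua_i}{a_j}=\ip u{a_ia_j}=0\qquad\text{for all }1\le i,j\le r,
\]
including $i=j$. Moreover, $\ip{ua_i}{ua_j}=\ip{a_i}{a_j}=0$ for $i\ne j$.
Hence
\[
a_1,\dots,a_r,\;ua_1,\dots,ua_r
\]
are $2r$ pairwise orthogonal members of $A$, a contradiction. Applying
Fact~\ref{fact:cosets} to $K$, we obtain the desired bound for $A_u$.
\hfill$\Box$

\medskip
To start the induction, we need the Frankl--Wilson bound.

\begin{lemma}\label{lem:pairs}
If $m$ is a power of $2$, then $f_2(m)\le4e^{-m/8}$.
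\end{lemma}

\noindent{\bf Proof.}
The bound is trivial for $m\le2$, so let $m=4q$, where $q$ is a power of $2$.
Let $A\subseteq Q_m$ contain no orthogonal pair. Choose $B\subseteq A$ with
$|B|\ge|A|/4$ on which both the first coordinate and the product of all
coordinates are constant. For $x,y\in B$, the number
\[
t(x,y)=q-\tfrac14\ip xy
\]
is half the number of coordinates in which $x$ and $y$ differ. By the choice
of $B$, it is an integer smaller than $2q$. It is not equal to $q$, and it is
positive unless $x=y$.
\smallskip

Consider the polynomial $g(t)=\binom{t-1}{q-1}$ of degree $q-1$. We have
$g(0)=\pm1$. If $t$ is a positive integer not divisible by $q$, then the
identity $t\,g(t)=q\binom tq$ shows that $g(t)$ is even. Therefore the matrix
$\bigl(g(t(x,y))\bigr)_{x,y\in B}$ is congruent to the identity modulo $2$, and
its rows are linearly independent over $\RR$. Each row, as a function of $y$,
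is a polynomial of degree less than $q$. Since $y_i^2=1$, it is a linear
combination of the monomials $\prod_{i\in S}y_i$ with $|S|<q$. Consequently,
\[
|B|\le\sum_{i<q}\binom mi\le\sum_{i=0}^m\binom mi3^{q-i}
=2^m\Bigl(\frac{16}{27}\Bigr)^q\le2^me^{-m/8},
\]
where the last step uses $16/27<e^{-1/2}$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem 2.}
For $r=2$, this is Lemma~\ref{lem:pairs}. Assume that the theorem holds for $r$
and for all $n$ that are powers of $2$, and put $m=n/r^4$. The bound to be
proved for $2r$ reads $f_{2r}(n)\le4re^{-m/8}$, which is trivial if $m<1$.
Otherwise, $n$ is even and $m$ is a power of $2$ dividing $n$. The two lemmas
and the induction hypothesis give
\[
f_{2r}(n)\le4e^{-m/8}+2^m\cdot2re^{-m}\le(4+2r)e^{-m/8}\le4re^{-m/8},
\]
because $\ln2<7/8$ and $r\ge2$. \hfill$\Box$

\section{Concluding remarks}

\noindent{\bf I. The dimension needed for $k$ colors.}
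It was observed in~\cite{FPRR} that dimension $c(r)\log^2k$ suffices for a set
of diameter $1$ all of whose $k$-colorings contain a monochromatic regular unit
simplex with $r$ vertices. Inequality~\eqref{eq:chi} holds for all $d\ge4$, and
it shows that any $d\ge256\,r^8\ln^2(4rk)$ will do. Thus the dimension is
polynomial in $r$ and $\log k$ simultaneously.
\bigskip

\noindent{\bf II. The dependence on $r$.}
The exponent in Theorem~2 has to decay at least as fast as $1/r$. Indeed, by
Bessel's inequality, among any $r$ pairwise orthogonal vectors in $Q_n$ there is
one whose coordinate sum is at most $n/\sqrt r$. Counting the vectors with a
larger sum by the usual entropy estimate, we get $f_r(n)\ge2^{-n/r-o(n)}$ for
fixed $r$.

\begin{quest}
Is there an absolute constant $c>0$ such that $f_r(n)\le e^{-cn/r}$ whenever
$n$ is a power of $2$ that is sufficiently large in terms of $r$?
\end{quest}

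By the argument of Section~3, a positive answer would give Theorem~1 with
$\eps$ of order $1/r$.

\end{document}
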